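\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dvsr}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Fermat quotients and Kummer covers]
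{On Ekedahl--Oort types of Fermat quotients and Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p$, Pries and Ulmer expressed the Ekedahl--Oort type $[\psi_1,\dots,\psi_g]$ of the curve $y^d=x(1-x)$ through multiplicities of words. We extend their formula to abelian covers of degree prime to $p$ of an arbitrary curve, and we show that the rescaled types converge, with a power saving, in every Kummer tower. For Fermat quotients we find all the limits and the exact order of the uniform error term. For $p$ odd and every $d$ prime to $p$, the type of $y^d=x(1-x)$ satisfies $|\psi_i-\frac{p+1}{2p}i|\le 5d^\theta$ with $p^\theta=\frac{p+1}2$, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, $k$ is an algebraically closed field of characteristic $p>0$. If $C$ is a smooth projective curve of genus $g$ over $k$, the kernel of $p$ on its Jacobian is a $BT_1$ group scheme. It is classified by its \emph{Ekedahl--Oort type} (E--O type), a sequence $[\psi_1,\dots,\psi_g]$ which, starting from $\psi_0=0$, rises by $0$ or $1$ at each step \cite{Oort01}.

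For $d$ prime to $p$, let $\CC_d$ be the Fermat quotient $y^d=x(1-x)$, and let $\ell$ be the order of $p$ modulo $d$. Pries and Ulmer \cite[Thm.~7.3]{PU21} proved that the E--O type of $\CC_d$ consists of $2^{\ell-1}$ runs, alternately increasing and constant. The length of a run is the number of residues modulo $d$ whose orbit under multiplication by $p$ visits the two halves of $(0,d)$ in a prescribed order. They evaluated these numbers for $d=p^a\pm1$. When $p=2$, one has $\psi_i=\lfloor i/2\rfloor$ by \cite{EP13}. For odd $p$ and general $d$, the formula does not reveal the size of $\psi_i$. We improve their theorem in three ways.

First, we replace $x(1-x)$ by any finite set of rational functions on any curve. Theorem~\ref{thm:exact} gives the E--O type of every resulting abelian cover of degree prime to $p$, in terms of a finite list of semilinear maps which does not depend on the degree. We deduce in Theorem~\ref{thm:limit} that for every nonzero function $z$ on every curve, there are a function $\Psi$ and an $\eta>0$ such that the covers $y^d=z$ satisfy
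\[\psi_i=d\,\Psi(i/d)+O(d^{1-\eta}).\]
Neither the curve nor the branch points are assumed to be generic. We do not determine the best $\eta$ in this generality.

Second, we evaluate the type of $\CC_d$ for all $d$, up to an error of optimal order. Put
\[\kappa=\frac{p+1}{2p}\qquad\text{and}\qquad
\theta=\frac{\log((p+1)/2)}{\log p}<1.\]
For $p$ odd, Theorem~\ref{thm:tame} says that
\[|\psi_i-\kappa i|\le 5d^\theta\qquad(1\le i\le g),\]
and that $\theta$ cannot be lowered. The same line and the same optimal exponent occur for $y^d=x^a(1-x)^b$, for any fixed coprime $a,b$ with $p\nmid ab(a+b)$. For every $p$, the line also governs all Fermat quotients of large gonality (Theorem~\ref{thm:gonality}). For the Fermat curve of degree $d$ the error is $O(d^{1+\theta})$, and this too is optimal.

Third, we treat all Fermat quotients at once, that is, all abelian covers of $\PP^1$ of degree prime to $p$ which are unramified outside $\{0,1,\infty\}$. Theorem~\ref{thm:classification} lists the limits of their rescaled E--O types. There are infinitely many, and we decide which members of the list give the line above. Theorem~\ref{thm:uniform} shows that the rescaled type of a Fermat quotient of genus $g$ lies within $O(E(g))$ of one of these limits, where
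\begin{equation}\label{eq:E}
E(g)=\exp\bigl(-2\sqrt{\gamma\log g}\,\bigr),\qquad \gamma=\log\frac p{p-1}.
\end{equation}
It also shows that the multiplicity of any indecomposable $BT_1$ group scheme in the $p$-torsion, and in particular the $p$-rank, is $O(g\sqrt{\log g}\,E(g))$. Both bounds are attained for infinitely many curves, up to constants depending only on $p$.

Here is how these results relate to earlier work. The $BT_1$ modules of Fermat curves were described by permutations in \cite{PU22}, and the Hermitian case was studied in \cite{PW15}. Schmidt \cite{Sch26} computes E--O types of Fermat quotients of fixed genus as $p$ varies. Formulas for the $a$-numbers and $p$-ranks of curves of Fermat type appear in \cite{MS18}, \cite{FvB26}, and \cite{BG24}. For abelian covers of $\PP^1$ with \emph{generic} branch points, Blache \cite{Bla26} determined the E--O type, after work of Bouw \cite{Bouw01} and of Lin, Mantovan, and Singhal \cite{LMS}. Over a fixed pointed curve, Tamagawa \cite{Tam03} found the asymptotic $p$-rank of the maximal abelian cover of exponent $p^\ell-1$. The expectation that $p$-torsion group schemes behave regularly in towers was put forward, for $\Z_p$-towers, by Booher and Cais \cite{BC}. Finally, $\kappa$ is a transition probability in Holte's Markov chain of carries for addition in base $p$ \cite{Holte97}, and that chain is the source of the line $\kappa i$.

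In Section~\ref{s:shapes}, we attach a function to any system of multiplicities of words and estimate how it varies. Section~\ref{s:Kummer} treats Kummer covers in general. In Section~\ref{s:Fermat}, we find the limits for Fermat quotients, and in Sections~\ref{s:tame} and \ref{s:uniform}, we prove the optimal error terms.

\section{Words, multiplicities, and shapes}\label{s:shapes}
In this section, we recast the E--O type so that it can be estimated from short words. Background on the classifications of Kraft \cite{Kraft75} and Ekedahl--Oort may be found in \cite[\S\S3--4]{PU21}, whose conventions we keep.

\subsection{$BT_1$ modules}\label{ss:BT1}
A \emph{$BT_1$ module} is a finite-dimensional $k$-vector space $M$ with a $p$-linear map $F$ and a $p^{-1}$-linear map $V$ such that $\Ker F=\im V$ and $\Ker V=\im F$. The Dieudonn\'e module of the $p$-torsion of the Jacobian of $C$ is the $BT_1$ module $H^1_{dR}(C)$, with $F$ and $V$ induced by Frobenius and the Cartier operator \cite[\S5]{Oda69}.

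Let $\WW_n$ be the set of words $w=u_{n-1}\cdots u_0$ in the letters $f<v$, ordered lexicographically. We write $|w|=n$, and $1$ denotes the empty word. Words act on subspaces $U\subset M$ by $fU=F(U)$ and $vU=V^{-1}(U)$. The two axioms give
\begin{gather}
wf0=w0,\qquad wfM=wv0,\qquad wvM=wM,\label{eq:right}\\
\dim fU+\dim vU=\dim U+\dim\Ker V.\label{eq:left}
\end{gather}
Define the \emph{multiplicity} of $w$ to be $\mu_M(w)=\dim(wM/w0)$. By \eqref{eq:right} and induction, the spaces $wM$ with $w\in\WW_n$ form an increasing filtration in which the term preceding $wM$ is $w0$. Hence $\dim wM$ is the sum of $\mu_M(w')$ over the words $w'\le w$ in $\WW_n$.

Taken together, the spaces $wM$ form the canonical filtration. For $M=H^1_{dR}(C)$, refine it to a full flag $(M_i)$ and put $\psi_i=\dim FM_i$. The E--O type is $[\psi_1,\dots,\psi_g]$, and $\psi_{2g-i}=\psi_i+g-i$.

By Kraft's theorem, $M$ is a direct sum of indecomposable modules $M(w)$ indexed by primitive cyclic words. From their definition \cite[\S3.2]{PU21}, $\mu_{M(w)}(u)$ is the number of occurrences of $u$, per period, in $\cdots www\cdots$. The multiplicity of $M(w)$ as a summand of $M$ is therefore
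\begin{equation}\label{eq:summand}
\min_n\mu_M(w^{(n)}),\qquad\text{where $w^{(n)}$ consists of the last $n$ letters of $\cdots www$.}
\end{equation}
The $p$-rank of $C$ is the multiplicity of $M(f)$, and also the largest $i$ with $\psi_i=i$. The $a$-number is $g-\psi_g=\mu_M(vf)$.

\subsection{Weights and their shapes}
\begin{defn}
A \emph{weight} is a nonnegative real function $\mu$ on words such that
\[\mu(w)=\mu(fw)+\mu(vw)=\mu(wf)+\mu(wv).\]
Write $\mu(\le w)$ for the sum of $\mu(w')$ over the words $w'\le w$ with $|w'|=|w|$. A \emph{shape} of $\mu$ is a nondecreasing $1$-Lipschitz function $\Psi$ on $[0,\infty)$ which vanishes at $0$, is constant on $[\mu(1),\infty)$, and satisfies $\Psi(\mu(\le w))=\mu(\le fw)$ for all $w$.
\end{defn}

By \eqref{eq:right} and \eqref{eq:left}, $\mu_M$ is a weight, and the linear interpolation of $i\mapsto\psi_i$ is a shape of it. For weights $\mu$ and $\nu$, put
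\begin{gather*}
\varepsilon_n(\nu)=\max_{|w|=n}\min\{\nu(fw),\nu(vw)\},\\
\delta_n=\max_{|w|=n}|\mu(w)-\nu(w)|,\qquad
\Delta_n=\max_{|w|=n}|\mu(\le w)-\nu(\le w)|.
\end{gather*}
Since $\mu(\le w)=\mu(\le wv)$, the numbers $\Delta_n$ are nondecreasing. A proper initial segment of $\WW_n$ is a disjoint union of sets of words with a given prefix, with at most one prefix of each length $1,\dots,n$. Hence
\begin{equation}\label{eq:Delta}
\Delta_n\le\max\{\delta_0,\ \delta_1+\dots+\delta_n\}.
\end{equation}

\begin{lemma}\label{lem:shape}
Every weight $\mu$ has a unique shape $\Psi_\mu$. For all $n\ge0$,
\begin{equation}\label{eq:compare}
\|\Psi_\mu-\Psi_\nu\|_\infty\le\varepsilon_n(\nu)+2\Delta_{n+1}.
\end{equation}
A weight with $\mu(1)=1$ is determined by its shape.
\end{lemma}

\begin{proof}
Call $0$ and the numbers $\mu(\le w)$ with $|w|=n$ the nodes of level $n$. Between consecutive nodes, at distance $\mu(w)$, a shape is required to increase by $\mu(fw)\in[0,\mu(w)]$. So the conditions of level $n$ are met by linear interpolation. They include those of lower level, and the Arzel\`a--Ascoli theorem yields a shape.

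Let $\Psi_\mu$ and $\Psi_\nu$ be any shapes of $\mu$ and $\nu$. At a node $\nu(\le w)$ of level $n$, the Lipschitz condition shows that they differ by at most $\Delta_n+\Delta_{n+1}$. On the interval from the preceding node to this one, $\Psi_\nu(t)$ increases by $\nu(fw)$ and $t-\Psi_\nu(t)$ increases by $\nu(vw)$. Both $\Psi_\mu(t)$ and $t-\Psi_\mu(t)$ are nondecreasing, so \eqref{eq:compare} holds on that interval. For $t\ge\nu(1)$, use $\Psi_\mu(\nu(1))\le\Psi_\mu(t)\le\mu(f)$ and $\Psi_\nu(t)=\nu(f)$.

The nonnegative quantity $\sum_{|w|=n}\nu(w)^2$ drops by at least $2\varepsilon_n(\nu)^2$ when $n$ increases by one. So $\varepsilon_n(\nu)\to0$, and \eqref{eq:compare} with $\mu=\nu$ gives uniqueness. The last assertion follows by induction on $|w|$, because $\mu(\le fw)=\Psi_\mu(t)$ and $\mu(\le vw)=\Psi_\mu(1)+t-\Psi_\mu(t)$ for $t=\mu(\le w)$.
\end{proof}

\subsection{The weight of carries}\label{ss:star}
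Define a weight by $\nu_*(1)=1$ and
\[\nu_*(u_n\cdots u_0)=\tfrac12\kappa^{n-e}(1-\kappa)^e,\qquad e=\#\{j<n\mid u_{j+1}\ne u_j\}.\]
The ratio $\nu_*(fw)/\nu_*(w)$ is $\kappa$ if $w$ starts with $f$, and $1-\kappa$ if $w$ starts with $v$. So the shape $\Phi_*$ of $\nu_*$ has slope $\kappa$ on $[0,\frac12]$ and slope $1-\kappa$ on $[\frac12,1]$. Also
\begin{equation}\label{eq:eps-star}
\varepsilon_n(\nu_*)\le\tfrac12\kappa^n\le\kappa^{n+1}=p^{(n+1)(\theta-1)}.
\end{equation}

\section{Ekedahl--Oort structures of Kummer covers}\label{s:Kummer}
In this section, $X$ is a smooth connected projective curve over $k$ with function field $K$, and $z_1,\dots,z_r\in K^\times$ are fixed. Let $\T=\R/\Z$. We represent elements of $\T^r$ by vectors in $[0,1)^r$.

\subsection{The covers and their cohomology}\label{ss:covers}
Let $A\subset\T^r$ be a finite subgroup of order $N$ prime to $p$, with inverse image $\tilde A\subset\Q^r$. Sending the standard basis of $\Z^r$ to $z_1,\dots,z_r$, form the \'etale $K$-algebra
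\[K\otimes_{K[\Z^r]}K[\tilde A]=\bigoplus_{\alpha\in A}Kz^\alpha,\]
and let $X_A$ be the normalization of $X$ in it. For $r=1$ and $A=\frac1d\Z/\Z$, this is the curve $y^d=z_1$. By Kummer theory, every abelian cover of $X$ of degree prime to $p$ arises in this way for suitable $z_i$ and $A$. If $X_A$ is disconnected, we use the product of the Jacobians of its components.

The action of $\Hom(A,k^\times)$ splits $M=H^1_{dR}(X_A)$ into eigenspaces $M_\alpha$, which have the following standard description (compare \cite{Bouw01}). Put $D(\alpha)=\sum\alpha_i\dvsr(z_i)$. Let $\phi\in K$, and let $t$ be a uniformizer at $P\in X$. The function $\phi z^\alpha$ is regular above $P$ if and only if $\ord_P\phi+D(\alpha)_P\ge0$. As the cover is tame, the form $\phi z^\alpha dt/t$ is regular above $P$ if and only if this inequality is strict. So $M_\alpha$ is the first hypercohomology group of the complex
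\[\OO_X(\lfloor D(\alpha)\rfloor)\longrightarrow\Omega^1_X(\lceil D(\alpha)\rceil),
\qquad \phi\longmapsto d\phi+\phi\sum\alpha_i\frac{dz_i}{z_i}.\]
The Hodge sequence of $X_A$ gives exact sequences $0\to\Omega_\alpha\to M_\alpha\to O_\alpha\to0$, where
\[\Omega_\alpha=H^0(X,\Omega^1_X(\lceil D(\alpha)\rceil))\qquad\text{and}\qquad
O_\alpha=H^1(X,\OO_X(\lfloor D(\alpha)\rfloor)).\]

In $\Q^r$, write $p\alpha=c+\alpha'$ with $c\in\{0,\dots,p-1\}^r$ and $\alpha'\in[0,1)^r$. Then $(z^\alpha)^p=z^cz^{\alpha'}$. Hence $F$ is the composite $M_\alpha\to O_\alpha\to M_{\alpha'}$ whose second arrow is induced by $\phi\mapsto\phi^pz^c$. Likewise, $V$ is the composite $M_{\alpha'}\to\Omega_\alpha\to M_\alpha$ whose first arrow is induced by $\omega\mapsto\operatorname{Car}(z^{-c}\omega)$, with $\operatorname{Car}$ the Cartier operator of $X$.

Define the \emph{label} of $\alpha$ to be
\[\tau(\alpha)=\bigl(c,\ \lfloor D(\alpha)\rfloor,\ \lceil D(\alpha)\rceil,\
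\lfloor D(\alpha')\rfloor,\ \lceil D(\alpha')\rceil\bigr).\]
This makes sense for all $\alpha\in\T^r$, and only finitely many labels occur. For $\alpha\in A$ we have $\alpha'_i=-c_i$ in $k$. So $\tau(\alpha)$ determines the space $M_{\alpha'}$ and the four maps
\begin{equation}\label{eq:four}
O_\alpha\to M_{\alpha'}\to\Omega_\alpha,\qquad
\Omega_{\alpha'}\to M_{\alpha'}\to O_{\alpha'},
\end{equation}
independently of $A$. Fix an integer $B\ge1$ which bounds $\dim M_\alpha$ for all $A$ and $\alpha$.

\subsection{Local multiplicities}
The spaces $wM$ and $w0$ are graded by $A$. For $w\in\WW_n$, let $\mu(w,\alpha)$ be the dimension of the part of $wM/w0$ of degree $p^n\alpha$. Write $\mu_A$ for $\mu_M$, so that $\mu_A(w)=\sum_{\alpha\in A}\mu(w,\alpha)$.

\begin{lemma}\label{lem:local}
For $|w|=n\ge1$, the number $\mu(w,\alpha)$ depends only on $w$ and the labels $\tau(\alpha),\dots,\tau(p^{n-1}\alpha)$. Moreover $\mu(1,\alpha)=\dim M_\alpha$, and for all $w$,
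\begin{equation}\label{eq:local}
\mu(fw,\alpha)+\mu(vw,\alpha)=\mu(w,\alpha),\qquad
\mu(wf,\alpha)+\mu(wv,\alpha)=\mu(w,p\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u_{n-1}\cdots u_0$. In degree $p\alpha$, each of $u_0M$ and $u_00$ is either $0$, the image of $O_\alpha$, or all of $M_{p\alpha}$. For $j\ge1$, the letter $u_j$ carries subspaces of $M_{p^j\alpha}$ to subspaces of $M_{p^{j+1}\alpha}$ using only the maps \eqref{eq:four} for $\tau(p^{j-1}\alpha)$ and $\tau(p^j\alpha)$. This proves the first claim. The relations \eqref{eq:local} are the graded forms of \eqref{eq:left} and \eqref{eq:right}.
\end{proof}

Following \cite{PU21}, we write $\nearrow^e$ for $e$ steps at which a sequence rises and $\to^e$ for $e$ steps at which it does not.

\begin{thm}\label{thm:exact}
Let $\ell$ be the order of $p$ modulo the exponent of $A$, and let $n=\ell\cdot B!$. List the words of length $n$ starting with $f$ as $w_0<w_1<\cdots$, and put $\mu_j=\sum_{\alpha\in A}\mu(w_j,\alpha)$. Then the Ekedahl--Oort type of $X_A$ is
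\[[\nearrow^{\mu_0}\to^{\mu_1}\nearrow^{\mu_2}\to^{\mu_3}\cdots].\]
\end{thm}

\begin{proof}
Let $P(\alpha)$ be the set of infinite words $\cdots u_1u_0$ such that $\mu(u_{j}\cdots u_0,\alpha)>0$ for all $j$. By the first relation in \eqref{eq:local}, $P(\alpha)$ has at most $B$ elements, and every $w$ with $\mu(w,\alpha)>0$ is the end of one of them. By the second relation, deleting the last letter maps $P(\alpha)$ to $P(p\alpha)$. This map is onto. Indeed, each finite end $w$ of an element of $P(p\alpha)$ has $\mu(wu,\alpha)>0$ for some letter $u$, and one letter works for infinitely many ends, hence for all.

Thus deleting $\ell$ letters permutes $P(\alpha)$, and so every element of $P(\alpha)$ has period $n$. It follows that $\mu_A(uw_j)=0$ unless $u$ is the last letter of $w_j$. On the interval of length $\mu_j$ belonging to $w_j$, the shape rises by $\mu_A(fw_j)$. This is $\mu_j$ for even $j$ and $0$ for odd $j$.
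\end{proof}

For $X=\PP^1$, $r=1$, and $z_1=x(1-x)$, one may take $B=1$, and Theorem~\ref{thm:exact} becomes \cite[Thm.~7.3]{PU21}; see Section~\ref{ss:triangles}.

\subsection{Limit weights}\label{ss:limit-weights}
Call a closed subgroup $H\subset\T^r$ \emph{admissible} if it has positive dimension and its number $m$ of components is prime to $p$. Write $H^0$ for its identity component. Multiplication by $p$ permutes the components and preserves the Haar probability measure $\vol$. The points of finite order prime to $p$ are dense in $H$.

Consider the finitely many characters $\alpha\mapsto\alpha_i$ and $\alpha\mapsto D(\alpha)_P\bmod\Z$ of $H$. Let $W$ be the union of the kernels of those which are nontrivial on $H^0$. It is a finite union of cosets of tori of codimension one, and $pW\subset W$. Put $W_n=\{\alpha\in H\mid p^n\alpha\in W\}$. The labels of $\alpha,\dots,p^{n-1}\alpha$ are locally constant on $H\setminus W_n$. By Lemma~\ref{lem:local}, $\mu(w,\cdot)$ extends uniquely to a locally constant function on $H\setminus W_{|w|}$. The relations \eqref{eq:local} persist, so
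\[\nu_H(w)=\int_H\mu(w,\alpha)\,d\alpha\]
is a weight.

Give $H$ the flat metric, with distinct components infinitely far apart. The \emph{covering radius} $\lambda$ of $A\subset H$ is the largest distance from a point of $H$ to $A$. If it is finite, the Voronoi cells of $A$ are connected, of volume $1/N$, and of diameter at most $2\lambda$. So if $\phi\colon H\to[0,B]$ is locally constant outside a closed null set $Y$, then
\begin{equation}\label{eq:Voronoi}
\Bigl|\sum_{\alpha\in A}\phi(\alpha)-N\int_H\phi\Bigr|
\le BN\vol\{\alpha\in H\mid\operatorname{dist}(\alpha,Y)\le2\lambda\}.
\end{equation}

\begin{thm}\label{thm:limit}
Let $H$ be admissible. There is an $\eta>0$ such that for every finite subgroup $A\subset H$ of order $N$ prime to $p$ and covering radius $\lambda$, the Ekedahl--Oort type of $X_A$ satisfies
\[\psi_i=N\,\Psi_{\nu_H}(i/N)+O(N\lambda^\eta)\qquad(0\le i\le2g).\]
The implied constant and $\eta$ depend only on $X$, $z_1,\dots,z_r$, and $H$.
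\end{thm}

\begin{proof}
We may assume that $\lambda\le1$. We compare $\mu_A$ with $N\nu_H$. Multiplication by $p^n$ takes the $2\lambda$-neighborhood of $W_n$ into the $2p^n\lambda$-neighborhood of $W$, so the former has volume $O(p^n\lambda)$. Applying \eqref{eq:Voronoi} to $\sum_{w'\le w}\mu(w',\cdot)$ gives
\begin{equation}\label{eq:equi}
\Delta_n=O(Np^n\lambda).
\end{equation}
It suffices to show that $\varepsilon_n(\nu_H)$ decays exponentially, for we may then apply \eqref{eq:compare} with $p^n\le\lambda^{-1/2}<p^{n+1}$.

Let $\sigma(w,\alpha)$ be the least value taken by $\mu(w,\cdot)$, away from $W_{|w|}$, on the component of $H$ containing $\alpha$. By \eqref{eq:local},
\[\sigma(fw,\alpha)+\sigma(vw,\alpha)\le\sigma(w,\alpha),\qquad
\sigma(wf,\alpha)+\sigma(wv,\alpha)\le\sigma(w,p\alpha).\]
So $\sum_{|w|=n}\int_H\sigma(w,\cdot)$ is a nonincreasing sequence in $\frac1m\Z_{\ge0}$. It is constant from some $n_0$ on, and both inequalities are then equalities for $|w|\ge n_0$. For $n\ge n_0$, the number of $w\in\WW_n$ with $\sigma(w,\cdot)\ne0$ is therefore nondecreasing, and it is at most $mB$. After increasing $n_0$, it is constant. Then, for $|w|\ge n_0$, at least one of $\sigma(fw,\cdot)$ and $\sigma(vw,\cdot)$ vanishes identically. With $\mu'=\mu-\sigma\ge0$, we obtain
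\[\varepsilon_n(\nu_H)\le\max_{|w|=n+1}\int_H\mu'(w,\alpha)\,d\alpha\qquad(n\ge n_0).\]

The function $\mu'$ satisfies \eqref{eq:local} for $|w|\ge n_0$. Hence, if $w=u_n\cdots u_0$ and $w_{[j]}$ denotes its subword $u_{j+n_0-1}\cdots u_j$, then $\mu'(w,\alpha)\le\mu'(w_{[j]},p^j\alpha)$ almost everywhere. For each $u\in\WW_{n_0}$, the function $\mu'(u,\cdot)$ vanishes on an open set $U_u$ which meets every component of $H$. Choose $n_1\ge n_0$ so large that each $U_u$ meets every coset of $H^0[p^{n_1}]$ in $H$. Then at least one of the $p^{n_1\dim H}$ preimages of any point under $p^{n_1}$ lies in $U_u$.

Now $\mu'(w,\alpha)$ vanishes unless $p^j\alpha\notin U_{w_{[j]}}$ for $j=0,n_1,2n_1,\dots$. Averaging successively over preimages under $p^{n_1}$ gives
\[\int_H\mu'(w,\alpha)\,d\alpha\le B\bigl(1-p^{-n_1\dim H}\bigr)^{\lfloor|w|/n_1\rfloor}.\qedhere\]
\end{proof}

The next lemma shows that Theorem~\ref{thm:limit} accounts for every sequence of covers.

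\begin{lemma}\label{lem:subsequence}
A sequence of finite subgroups of $\T^r$, of orders prime to $p$ and tending to infinity, has a subsequence which lies in an admissible $H$ and whose covering radii in $H$ tend to $0$. Every admissible $H$ arises in this way.
\end{lemma}

\begin{proof}
Pass to a subsequence along which each character of $\T^r$ is either eventually trivial or eventually nontrivial. The characters of the first kind form a subgroup $\Lambda\subset\Z^r$, and $\Z^r/\Lambda$ has no $p$-torsion. Let $H$ be the annihilator of $\Lambda$. Since $\Lambda$ is finitely generated, the subgroups eventually lie in $H$, which is therefore admissible. They equidistribute in $H$ by Weyl's criterion. For the converse, take the torsion subgroups $H[md]$ with $p\nmid d$.
\end{proof}

\subsection{An example}
The limit can depend on the position of the branch points. Let $t\in k$ with $t^2\ne4$, and consider the curves
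\[y^d=x+t+x^{-1}\]
of genus $d-1$. Take $z_1=(x+t+x^{-1})^{-1}$. For $\alpha\ne0$, we have $\dim O_\alpha=1$ and $\Omega_\alpha=k\,dx/x$, so $\mu(f,\alpha)=\mu(v,\alpha)=1$.

Let $\Gamma_t$ be the set of $c\in\{0,\dots,p-1\}$ for which the constant term of $(x+t+x^{-1})^c$ is zero. The rank of $V\colon\Omega_{p\alpha}\to\Omega_\alpha$ is $\mu(vv,\alpha)$, and by Section~\ref{ss:covers} it vanishes exactly when $\lfloor p\alpha\rfloor\in\Gamma_t$. Write $\alpha=\sum_{j\ge0}c_jp^{-j-1}$. By \eqref{eq:local}, $\mu(w,\alpha)$ is $1$ for the two words of each positive length satisfying
\[u_{j+1}\ne u_j\iff c_j\in\Gamma_t,\]
and it is $0$ for the others. This makes Theorem~\ref{thm:exact} explicit for all $d$ and $t$. Computing the shape as in Section~\ref{ss:star}, we get
\[\psi_i=\bigl(1-|\Gamma_t|/p\bigr)\,i+O(d^{1-\eta})\qquad(1\le i\le d-1).\]

\section{Fermat quotients and their limit shapes}\label{s:Fermat}
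From now on, $X=\PP^1$, $z_1=x$, and $z_2=1-x$. The curves $X_A$ with $A\subset\T^2$ are then the Fermat quotients. The Fermat curve of degree $d$ corresponds to $A=\T^2[d]$, and $\CC_d$ corresponds to the group generated by $(\frac1d,\frac1d)$.

\subsection{Triangles and carries}\label{ss:triangles}
Put $\alpha_3=-\alpha_1-\alpha_2\in\T$. The set $T_1$ where $\alpha_1,\alpha_2,\alpha_3$ are all nonzero is the union of two open triangles: $T_f$, where their representatives sum to $2$, and $T_v$, where they sum to $1$. Thus $\alpha_1+\alpha_2>1$ on $T_f$ and $\alpha_1+\alpha_2<1$ on $T_v$. The triangles are preserved by permutations of the three coordinates and are exchanged by $\alpha\mapsto-\alpha$. The inverse image of $T_1$ under $p$ lies in $T_1$.

Counting degrees shows that $\dim O_\alpha$ and $\dim\Omega_\alpha$ are the indicator functions of $T_f$ and $T_v$. By \eqref{eq:local}, $\mu(w,\cdot)$ is the indicator function of
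\[T_w=\{\alpha\in T_1\mid p^j\alpha\in T_{u_j}\text{ for }0\le j<n\},\qquad w=u_{n-1}\cdots u_0.\]
Therefore
\[\mu_A(w)=|A\cap T_w|\qquad\text{and}\qquad\nu_H(w)=\vol(H\cap T_w).\]
The first formula agrees with the permutation description in \cite{PU22} and \cite[\S6]{PU21}. By \eqref{eq:summand} and symmetry, the $p$-rank is the number of $\alpha\in A$ whose orbit stays in $T_f$, or equally in $T_v$. If $g\ge2$, then $2g\le N\le84(g-1)$, the second inequality being Hurwitz's bound for tame covers.

\begin{lemma}\label{lem:carries}
Let $u,u'$ be letters, let $\beta\in T_{u'}$, and let $0\le c\le p-1$. Among the $p$ points $\alpha$ with $p\alpha=\beta$ and $\alpha_1=(c+\beta_1)/p$, the proportion lying in $T_u$ is $\pi_{u'u}(c)$, where
\[\pi_{ff}(c)=\frac{c+1}p,\quad\pi_{fv}(c)=\frac{p-1-c}p,\quad
\pi_{vf}(c)=\frac cp,\quad\pi_{vv}(c)=\frac{p-c}p.\]
The mean of $\pi_{u'u}(c)$ over $c$ is $\kappa$ if $u=u'$, and $1-\kappa$ otherwise.
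\end{lemma}

\begin{proof}
Write $\alpha_2=(c'+\beta_2)/p$. Then $\alpha\in T_f$ if and only if $c+c'+\beta_1+\beta_2>p$. This means $c+c'\ge p-1$ when $u'=f$, and $c+c'\ge p$ when $u'=v$.
\end{proof}

\subsection{Pencils}\label{ss:pencils}
The admissible subgroups other than $\T^2$ are the groups
\[H=\{\alpha\mid m(a_2\alpha_1-a_1\alpha_2)=0\},\qquad p\nmid m,\quad\gcd(a_1,a_2)=1.\]
Such a group is a union of $m$ circles, and $H^0=\{(a_1t,a_2t)\mid t\in\T\}$. Put $a_3=-a_1-a_2$. We call $H$ a \emph{pencil} unless it is one of the three circles $\alpha_i=0$. Its \emph{degree} is $h=m\max|a_i|$. We say that a pencil is
\begin{itemize}
\item \emph{tame} if $p\nmid a_1a_2a_3$ (which forces $p$ to be odd);
\item \emph{wild} if $a_1a_2a_3$ is nonzero and divisible by $p$;
\item \emph{split} if $a_1a_2a_3=0$.
\end{itemize}
After permuting coordinates, we assume that $p\mid a_1$ in the wild case, and that $H=(\frac1m\Z/\Z)\times\T$ with $m\ge2$ in the split case.

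The set $H\cap T_1$ is a union of at most $m\sum|a_i|=2h$ open arcs, half of them in $T_f$. Its volume $\nu_H(1)$ is $1-1/m$ if $H$ is split and $1$ otherwise. If $A\subset H$ meets every component, its points are equally spaced on each circle, so
\begin{equation}\label{eq:arc}
\bigl||A\cap I|-N\vol(I)\bigr|\le1\qquad\text{for every arc }I\subset H.
\end{equation}

For $g>0$, let $h(A)$ be the least degree of a pencil $H$ containing $A$. For this $H$, the group $A$ meets every component, since $A+H^0$ is also a pencil. Then $d=N/m$ is the order of $A\cap H^0$, and $X_A$ carries a function $y$ with $y^d=x^{a_1}(1-x)^{a_2}$. The degree of $y$ is $h(A)$, so the gonality of $X_A$ is at most $h(A)$. Up to absolute constants, $h(A)$ is the length of a shortest nonzero vector in the lattice $A^\perp\subset\Z^2$ of characters trivial on $A$. By Minkowski's theorem, $h(A)=O(\sqrt N)$.

\begin{lemma}\label{lem:Markov}
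Suppose $H$ is $\T^2$ or a tame pencil, $u$ is a letter, and $\beta\in H\cap T_u$. Among the points $\alpha\in H$ with $p\alpha=\beta$, the proportion lying in $T_u$ is $\kappa$. Consequently $\nu_H=\nu_*$.
\end{lemma}

\begin{proof}
For $\T^2$, this follows from Lemma~\ref{lem:carries}. Define $b\colon\T\to\R$ by $b(0)=0$ and $b(t)=t-\frac12$ for $0<t<1$, and put
\[S(\alpha)=b(\alpha_1)+b(\alpha_2)+b(\alpha_3).\]
Then $S$ equals $\frac12$ on $T_f$, $-\frac12$ on $T_v$, and $0$ elsewhere. If $H$ is tame, the preimages of $\beta$ in $H$ form a coset of $H^0[p]$. Since $p\nmid a_i$, their $i$-th coordinates run through the $p$ preimages of $\beta_i$. The distribution relation $\sum_{pt=t'}b(t)=b(t')$ gives $\sum_{p\alpha=\beta}S(\alpha)=S(\beta)$. So exactly $(p+1)/2$ of the $p$ preimages lie in $T_u$. The equality $\nu_H=\nu_*$ follows by induction on the length of a word.
\end{proof}

Let $\Phi_A$ be the shape of $\mu_A/2g$. It is the rescaled E--O type: $\Phi_A(i/2g)=\psi_i/2g$. When $H$ is $\T^2$ or a pencil, let $\Phi_H$ be the shape of $\nu_H/\nu_H(1)$. If $\Delta_n$ refers to the weights $\mu_A$ and $N\nu_H$, then $|2g-N\nu_H(1)|=\Delta_0\le\Delta_{n+1}$. As $\nu_H(1)\ge\frac12$, inequality \eqref{eq:compare} gives
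\begin{equation}\label{eq:normalized}
\|\Phi_A-\Phi_H\|_\infty\le2\varepsilon_n(\nu_H)+2\Delta_{n+1}/g.
\end{equation}

\begin{thm}\label{thm:classification}\mbox{}
\begin{enumerate}
\item The limits of $\Phi_A$ along sequences of Fermat quotients with $g\to\infty$ are exactly the functions $\Phi_H$, where $H$ is $\T^2$ or a pencil.
\item We have $\Phi_H=\Phi_*$ if and only if $H$ is $\T^2$, a tame pencil, or a split pencil with $m=2$.
\item If $H$ is wild and $\Phi_A\to\Phi_H$, the ratio of the $a$-number to the genus tends to
\[\frac{p-1}{2p}+\frac{p^2-1}{6pm^2a_2a_3}.\]
In particular, there are infinitely many distinct limits.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:subsequence}, \eqref{eq:equi}, and \eqref{eq:normalized}. The three circles $\alpha_i=0$ do not occur, because their subgroups give curves of genus $0$.

Put $I_n=\int_HS(\alpha)S(p^n\alpha)\,d\alpha$. This equals $\frac14\sum\pm\nu_H(u_n\cdots u_0)$, with the plus sign when $u_n=u_0$. If $\Phi_H=\Phi_*$, then $\nu_H$ is a multiple of $\nu_*$ by Lemma~\ref{lem:shape}, and so $I_n=\nu_H(1)/4p^n$.

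Suppose $H$ is wild. We use the Fourier series of $b$, as in the classical evaluation of Franel's integral. It shows that $\int_Hb(\alpha_i)b(p\alpha_j)\,d\alpha=1/(12ee')$, where $(e,e')$ generates the group of integer pairs with $e\alpha_i=e'p\alpha_j$ identically on $H$. For $i=j$, we may take $(e,e')=(p,1)$. For $i\ne j$, the group $H$ is defined by $m(a_j\alpha_i-a_i\alpha_j)=0$, and so $(e,e')=(pma_j,ma_i)/\gcd(p,a_i)$. Summing the nine terms gives
\[I_1=\frac1{4p}-\frac{\sum_ia_i\gcd(p,a_i)^2}{12pm^2a_1a_2a_3}
=\frac1{4p}-\frac{p^2-1}{12pm^2a_2a_3}.\]
So $\Phi_H\ne\Phi_*$. The ratio in (3) is $1-2\Phi_A(\frac12)$, which tends to $2\nu_H(vf)=\frac12-2I_1$. This proves (3).

Suppose $H$ is split. The mean of $S$ on the circle $\alpha_1=t$ is $b(t)$. Multiplication by $p$ on $\T$ is mixing. So, as $n\to\infty$ with $p^n\equiv1\pmod m$, the number $I_n$ tends to $\frac1m\sum_{mt=0}b(t)^2$. This is positive for $m\ge3$, and then $\Phi_H\ne\Phi_*$. If $m=2$, Lemma~\ref{lem:carries} with $c=(p-1)/2$ gives $\nu_H=\nu_*/2$. The remaining cases of (2) are Lemma~\ref{lem:Markov}.
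\end{proof}

For example, when $p=2$ the curves $\CC_d$ lie in the wild pencil with $m=1$ and $(a_1,a_2,a_3)=(-2,1,1)$. Part (3) gives the ratio $\frac12$, in agreement with \cite{EP13}.

\section{Error terms: tame pencils and large gonality}\label{s:tame}
In this section, we measure the distance from the E--O type to the line $\kappa i$. Put $q=(p+1)/2=p^\theta$. The numbers $\delta_j$ and $\Delta_j$ refer to the weights $\mu_A$ and $N\nu_*$. Since $g\le N/2$, the shape of $N\nu_*$ takes the value $\kappa i$ at each $i\le g$.

\begin{thm}\label{thm:tame}
Let $p$ be odd.
\begin{enumerate}
\item For every $d$ prime to $p$, the Ekedahl--Oort type of $\CC_d$ satisfies $|\psi_i-\kappa i|\le5d^\theta$ for $1\le i\le g$. If $d=p^\ell-1>2$, then $\psi_i-\kappa i\ge(d^\theta-2)/3$ for some $i\le g$.
\item If $A$ has order $N$ and lies in a tame pencil $H$ of degree $h$, then the type of $X_A$ satisfies
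\[|\psi_i-\kappa i|\le5h^{1-\theta}N^\theta\qquad(1\le i\le g).\]
\item For no tame pencil $H$ can the bound in \textup{(2)} be replaced by $o(N^\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Replacing $H$ by $A+H^0$, we may assume that $A$ meets every component. We may also assume that $N\ge h$, since otherwise the bound is trivial.

Each of $H\cap T_f$ and $H\cap T_v$ consists of at most $h$ arcs. The inverse image in $H$ of an arc of $H\cap T_w$ consists of $p$ arcs, each contained in $T_f$ or in $T_v$. By Lemma~\ref{lem:Markov}, at most $q$ of them lie in either triangle. So $H\cap T_w$ consists of at most $hq^{j-1}$ arcs when $|w|=j\ge1$. By \eqref{eq:arc}, $\delta_j\le hq^{j-1}$ and $\delta_0\le2h$. As $q\ge2$, \eqref{eq:Delta} gives $\Delta_{n+1}\le2hq^n$. Choose $n$ with $p^n\le N/h<p^{n+1}$. Then \eqref{eq:compare} and \eqref{eq:eps-star} give
\[|\psi_i-\kappa i|\le N(N/h)^{\theta-1}+4h(N/h)^\theta=5h^{1-\theta}N^\theta.\]

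For $\CC_d$, the pencil is the diagonal, which has just one arc in each triangle. So the same argument applies with $1$ in place of $h$. If $d=p^\ell-1$, the $p$-rank of $\CC_d$ is $i=q^\ell-2$ by \cite[\S10]{PU21}. For this $i$ we have $\psi_i-\kappa i=(1-\kappa)i$, and $1-\kappa\ge\frac13$. This proves (1).

For (3), let $Q$ be the matrix indexed by the arcs of $H\cap T_f$ whose $(I,J)$ entry is the number of subarcs of $I$ mapped bijectively onto $J$ by $p$. Its columns sum to $q$, so its spectral radius is $q$. By Dirichlet's approximation theorem, applied to the arguments of the eigenvalues, $\tr Q^\ell\ge q^\ell/2$ for infinitely many $\ell$. The trace counts arcs $I'\subset I$ which $p^\ell$ maps affinely onto $I$ and whose intermediate images lie in $T_f$. At most $2h$ of these share an endpoint with the corresponding $I$. Each of the others contains a fixed point of $p^\ell$, and the orbit of that point stays in $T_f$.

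So for $A=H[p^\ell-1]$, the $p$-rank $i$ is at least $q^\ell/2-2h$, while $N\le mp^\ell$. Since $\psi_i-\kappa i=(1-\kappa)i$, part (3) follows.
\end{proof}

\begin{thm}\label{thm:gonality}
For every $p$, the Ekedahl--Oort type of a Fermat quotient of genus $g\ge2$ and gonality $e$ satisfies
\[|\psi_i-\kappa i|=O(ge^{\theta-1})\qquad(1\le i\le g),\]
with an absolute implied constant. For the Fermat curve of degree $d$ the error is $O(d^{1+\theta})$, and this order is attained for $d=p^\ell-1$ as $\ell\to\infty$.
\end{thm}

\begin{proof}
Let $\lambda<1$ be the covering radius of $A$ in $\T^2$. The lattice $A^\perp$ is the rotation of $N\tilde A$ through a right angle, so the first minimum of $\tilde A$ has order $h(A)/N$. By Minkowski's second theorem, its second minimum is $O(1/h(A))$. Hence $\lambda=O(1/h(A))=O(1/e)$.

Choose $n$ with $p^n\le1/\lambda<p^{n+1}$. By Lemma~\ref{lem:Markov}, for $|w|=j\ge1$ the set $T_w$ is a union of at most $(pq)^{j-1}$ triangles with sides $O(p^{1-j})$. For $j\le n+1$, the $2\lambda$-neighborhood of the boundary of each triangle has area $O(\lambda p^{1-j})$. So \eqref{eq:Voronoi} gives $\delta_j=O(N\lambda q^{j-1})$, and likewise $\delta_0=O(N\lambda)$. As $q\ge\frac32$, it follows that $\Delta_{n+1}=O(N\lambda^{1-\theta})$. Now \eqref{eq:compare} and \eqref{eq:eps-star} give the bound, since $N\le84g$.

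For the Fermat curve, $h(A)=d$. Suppose $d=p^\ell-1$, and take three nonzero strings of $\ell$ digits whose sum in each place is $p-1$. Repeated periodically, they are the expansions of the coordinates of a point of $A$ whose orbit stays in $T_v$. There are $(pq)^\ell-3p^\ell+3$ such triples. So the $p$-rank $i$ is at least $(1+o(1))d^{1+\theta}$, and $\psi_i-\kappa i=(1-\kappa)i$.
\end{proof}

\section{Error terms: all Fermat quotients}\label{s:uniform}
In this section, $p$ is arbitrary, and the constants implied by $O$, $\ll$, and $\asymp$ depend only on $p$. Recall $E(g)$ and $\gamma$ from \eqref{eq:E}, and note that $e^{-\gamma}=1-1/p$.

\begin{thm}\label{thm:uniform}
Let $X_A$ be a Fermat quotient of genus $g\ge2$.
\begin{enumerate}
\item If $H$ is a pencil of least degree containing $A$, then $\|\Phi_A-\Phi_H\|_\infty\ll E(g)$.
\item Every indecomposable $BT_1$ module occurs in $H^1_{dR}(X_A)$ with multiplicity $\ll g\sqrt{\log g}\,E(g)$.
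\item Let $s$ be large, let $R=\lceil s\log p/\gamma\rceil$, and let $X_A$ be the curve
\[y_1^{p^s-1}+y_2^{p^{sR}-1}=1.\]
Then its $p$-rank is $\gg g\sqrt{\log g}\,E(g)$, and $\|\Phi_A-\Phi\|_\infty\gg E(g)$ for every limit $\Phi$ in Theorem~\ref{thm:classification}.
\end{enumerate}
\end{thm}

The proof rests on bounds for $\nu_H(w)$ which are uniform in $H$. For $t\in\T$, let $t=\sum_{j\ge0}c_j(t)p^{-j-1}$ be its expansion in base $p$, and let $\|t\|$ be its distance to $0$. For $w=u_n\cdots u_0$, put
\[\Pi_w(t)=\prod_{j=0}^{n-1}\pi_{u_{j+1}u_j}(c_j(t)).\]
If $H$ is wild or split, then $H^0[p]=\{0\}\times\T[p]$. So the $p$ preimages in $H$ of a point share their first coordinate, and Lemma~\ref{lem:carries} applies to them.

\subsection{Pencils which are not split}
\begin{lemma}\label{lem:wild}
If $H$ is $\T^2$ or a pencil which is not split, then $\nu_H(w)\le\kappa^{n/2}$ for $|w|=n+1$.
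\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Markov}, we may assume that $H$ is wild. The function $\Pi_w(\alpha_1)$ is positive on $H\cap T_w$. Averaging over the preimages of $p\alpha$ cancels its first factor, so induction on $n$ gives
\[\int_{H\cap T_w}\Pi_w(\alpha_1)^{-1}\,d\alpha\le1.\]
Since $a_1\ne0$, the coordinate $\alpha_1$ is uniformly distributed on $\T$, and its digits are independent. Hence $\int_H\Pi_w(\alpha_1)\,d\alpha\le\kappa^n$. The Cauchy--Schwarz inequality now gives $\nu_H(w)^2\le\kappa^n$.
\end{proof}

\subsection{Split pencils}\label{ss:split}
Let $H=(\frac1m\Z/\Z)\times\T$, and define $s$ by $p^{s-1}<m<p^s$. In this subsection, $t$ runs through the nonzero elements of $\frac1m\Z/\Z$, and $w=u_n\cdots u_0$.

On the circle $\alpha_1=t$, the triangles $T_f$ and $T_v$ cut out single arcs, of lengths $t$ and $1-t$. By Lemma~\ref{lem:carries}, $T_w$ meets this circle in $p^n\Pi_w(t)$ arcs. Multiplication by $p^n$ maps each of them bijectively onto the arc of $T_{u_n}$ on the circle $\alpha_1=p^nt$. Put $\Sigma(w)=\sum_t\Pi_w(t)$. If $A\subset H$ meets every component, we obtain
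\begin{equation}\label{eq:split}
\nu_H(w)\le\Sigma(w)/m\qquad\text{and}\qquad|\mu_A(w)-N\nu_H(w)|\le p^n\Sigma(w).
\end{equation}

Given $w$ and $t$, call a position $j\in\{0,\dots,n-1\}$ \emph{free} if the $j$-th factor of $\Pi_w(t)$ is $1$, and call it a \emph{mark} otherwise. The factor at a mark is at most $e^{-\gamma}$. A position $j$ is free exactly when $(u_{j+1},u_j,c_j(t))$ is $(f,f,p-1)$ or $(v,v,0)$. So along a run of free positions, the digits are all $0$ or all $p-1$, and
\begin{equation}\label{eq:run}
\|p^jt\|\le p^{-i}\qquad\text{if $j,\dots,j+i-1$ are free.}
\end{equation}
Because $1/m>p^{-s}$, any $s$ consecutive positions include a mark, and any $s$ consecutive digits $c_j(t),\dots,c_{j+s-1}(t)$ determine $p^jt$.

\begin{lemma}\label{lem:split}
Put $R=\lfloor n/s\rfloor$.
\begin{enumerate}
\item We have $\Sigma(w)\ll m\kappa^{\min(n,s)}$.
\item If $R\ge\max\{100p,\ 20\gamma^{-1}\log s\}$, then $\Sigma(w)\ll se^{-\gamma R}$.
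\item If in addition $u_n\ne u_{n-1}$, then $\nu_H(w)\ll e^{-\gamma R}/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i=\min(n,s)$. A given string of $i$ digits begins the expansions of at most $mp^{-i}+1\ll mp^{-i}$ values of $t$. The sum over all strings of the product of the first $i$ factors is at most $(p\kappa)^i$.

(2) Let $Z(t)$ be the number of marks, so that $\Pi_w(t)\le e^{-\gamma Z(t)}$. Cut the first $Rs$ positions into $R$ windows of length $s$, and let $Z_i(t)\ge1$ be the number of marks in the $i$-th window. The digits in a window determine $t$, and the digit at a free position is prescribed by $w$. So at most $\binom sjp^j$ values of $t$ have $Z_i(t)=j$. For $\xi\in\{\gamma/2,\gamma\}$ we have $se^{-\xi R}\le1$, and the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:marks}
\sum_te^{-\xi Z(t)}\le\frac1R\sum_{i=1}^R\sum_te^{-\xi RZ_i(t)}
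\le(1+pe^{-\xi R})^s-1\ll se^{-\xi R}.
\end{equation}
The case $\xi=\gamma$ is (2).

(3) The word $u_nu_{n-1}$ contains both letters. So $T_{u_nu_{n-1}}$ meets a circle $\alpha_1=t'$ in a set of length at most $p\min(t',1-t')=p\|t'\|$. Pulling back by $p^{n-1}$, we find that
\[m\nu_H(w)\ll\sum_te^{-\gamma Z(t)}\|p^{n-1}t\|.\]
By \eqref{eq:marks} with $\xi=\gamma/2$, the terms with $Z(t)\ge1.1R$ contribute $\ll se^{-1.05\gamma R}\le e^{-\gamma R}$. Call the other values of $t$ \emph{sparse}. As $Z(t)\ge R$ for all $t$, it suffices to show that the sum of $\|p^{n-1}t\|$ over sparse $t$ is $O(1)$. This is trivial if $s<100$, since then $m<p^{100}$. So assume that $s\ge100$, and let $t$ be sparse.

The marks separate $Z(t)+1$ runs of free positions, possibly empty. If their lengths are $l_i$, then $l_i\le s-1$ and
\[\sum_i(s-1-l_i)=(Z(t)+1)s-(n+1)<0.11Rs.\]
A run with $l_i<s/2$ contributes more than $0.49s$ to this sum, so there are fewer than $0.23R$ such runs. Hence at least $R/2$ marks $j$ have $s'=\lceil s/2\rceil$ free positions immediately on each side. For such a mark, $c_{j-s'}(t),\dots,c_{j+s'}(t)$ is one of at most $4p$ strings, and this string determines $p^jt$. So there is a set $Y\subset\frac1m\Z/\Z$, independent of $t$ and with at most $4p$ elements, such that $p^jt\in Y$ for at least $R/2$ values of $j<n$.

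In particular, the sparse $t$ lie in at most $4p$ orbits of multiplication by $p$. Let $P$ be the length of the orbit of a sparse $t$. Counting visits to $Y$ gives $R/2\le4p(n/P+1)$, and so $\lfloor n/P\rfloor\ge R/32p$. Hence some block of $P$ consecutive positions contains fewer than $36p$ marks. As $j$ runs through this block, $p^jt$ runs through the orbit. By \eqref{eq:run}, the sum of $\|p^jt\|$ over any run of free positions is at most $1$. So the sum of $\|\cdot\|$ over the whole orbit is $O(1)$. Summing over the at most $4p$ orbits completes the proof.
\end{proof}

\subsection{Proof of the upper bounds}
We prove parts (1) and (2) of Theorem~\ref{thm:uniform}. Recall that $N\asymp g$, that $A$ meets every component of $H$, and that $H$ has degree $h\ll\sqrt N$. We may assume that $N$ is large. Put $L=\log N$ and $E=E(N)\asymp E(g)$, and let $\delta_j$ and $\Delta_j$ refer to $\mu_A$ and $N\nu_H$. It suffices to find $n\ge1$ such that
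\begin{enumerate}
\item[(a)] $\Delta_{n+1}\ll NE$;
\item[(b)] $\nu_H(w)\ll\sqrt L\,E$ for all $w=u_n\cdots u_0$;
\item[(c)] $\nu_H(w)\ll E$ for all $w=u_n\cdots u_0$ with $u_n\ne u_{n-1}$.
\end{enumerate}
Indeed, (c) gives $\varepsilon_n(\nu_H)\ll E$, so part (1) follows from \eqref{eq:normalized}. Part (2) follows from \eqref{eq:summand}, since $\mu_A(w)\le N\nu_H(w)+2\Delta_{n+1}$.

Put $c_0=2\sqrt\gamma/\log(1/\kappa)$. Suppose first that $H$ is not split, or that it is split with $s\ge c_0\sqrt L$. Choose $n$ with $p^n\asymp N^{1/4}$. The sets $H\cap T_w$ with $|w|=n+1$ have at most $2hp^n$ arcs in all, so $\Delta_{n+1}\ll N^{3/4}$ by \eqref{eq:arc}. Lemmas~\ref{lem:wild} and \ref{lem:split}(1) give $\nu_H(w)\ll\kappa^{n/2}+\kappa^{c_0\sqrt L}\ll E$. This proves (a), (b), and (c) in this case.

Now suppose that $H$ is split with $s<c_0\sqrt L$. Choose $n$ with $p^n\asymp N/(mL^2)$, so that $n\log p=L+O(\sqrt L)$. By the inequality of means,
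\begin{equation}\label{eq:optimize}
\frac{e^{-\gamma n/s}}m\ll\exp\Bigl(-\frac{\gamma n}s-s\log p\Bigr)
\le\exp\bigl(-2\sqrt{\gamma n\log p}\,\bigr)\ll E.
\end{equation}
For $j\ge n/2$ we have $j/s\gg\sqrt L$, so the hypothesis of Lemma~\ref{lem:split}(2) holds for words of length $j+1$. Thus (b) and (c) follow from that lemma, \eqref{eq:split}, and \eqref{eq:optimize}.

For (a), we use \eqref{eq:Delta} and \eqref{eq:split}. We have $\delta_0\le2m$, and $\delta_{j+1}\le mp^j$ for all $j$. So $\delta_0$ and the terms with $j<n/2$ contribute $\ll m\sqrt N\ll NE$. For $j\ge n/2$ we have $\delta_{j+1}\ll s(pe^{-\gamma/s})^j$, and this bound is nondecreasing in $j$. By \eqref{eq:optimize}, these terms contribute
\[\ll ns\,p^ne^{-\gamma n/s}\ll\frac{ns}{L^2}\,NE\ll NE.\]
This proves (a).\qed

\subsection{Proof of the lower bounds}
We first show that no limit shape can stay too close to the diagonal.

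\begin{lemma}\label{lem:diagonal}
If $H$ is $\T^2$ or a pencil and $0<t\le\frac12$, then $t-\Phi_H(t)\gg t/\log(1/t)$.
\end{lemma}

\begin{proof}
The function $t-\Phi_H(t)$ is nonnegative and nondecreasing. So when $\Phi_H$ is iterated starting from $t$, each step lowers the value by at most $t-\Phi_H(t)$. It therefore suffices to find $j\ll\log(1/t)$ such that the $j$-th iterate satisfies $\Phi_H^j(t)\le t/2$.

Put $x_n=\nu_H(f^n)/\nu_H(1)$. Then $x_0=1$ and $x_{n+1}=\Phi_H(x_n)$, so $\Phi_H^j(t)\le x_j$. By Lemmas~\ref{lem:wild} and \ref{lem:split}(1), there is a $j_0\ll\log(1/t)$ such that $x_{j_0}\le t/2$ for all $H$, except possibly for split pencils with $s<j_0$.

For such a pencil, any $s$ consecutive positions include a mark, so $x_{n+s}\le e^{-\gamma}x_n$ for $n\ge1$. In particular $x_n\to0$, and we may choose $n$ with $x_{n+1}<t\le x_n$. Then
\[\Phi_H^{ps+1}(t)\le x_{n+1+ps}\le e^{-\gamma p}t\le t/2.\qedhere\]
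\end{proof}

We now prove part (3) of Theorem~\ref{thm:uniform}. The curve corresponds to $A=(\frac1m\Z/\Z)\times(\frac1d\Z/\Z)$, with $m=p^s-1$ and $d=p^{sR}-1$. Since $\gamma R=s\log p+O(1)$, we have $\gamma\log N=(s\log p)^2+O(s)$. Hence
\[\sqrt{\log g}\asymp s,\qquad E(g)\asymp p^{-2s},\qquad e^{-\gamma R}\asymp p^{-s}.\]

Let $\alpha_1=p^i/m$ with $0\le i<s$. Its expansion has the digit $1$ once in every $s$ places and $0$ elsewhere. Let $\alpha_2$ be given by a string of period $sR$ which avoids the digit $p-1$ wherever $\alpha_1$ has the digit $1$. Exclude the zero string and the string which makes $\alpha_1+\alpha_2=1$. The sum $\alpha_1+\alpha_2$ involves no carries, so the orbit of $(\alpha_1,\alpha_2)\in A$ stays in $T_v$. The $p$-rank is therefore at least
\[s\bigl(p^{sR}e^{-\gamma R}-2\bigr)\gg Nsp^{-2s}\asymp g\sqrt{\log g}\,E(g).\]

It follows that $\Phi_A(t)=t$ for some $t\asymp sp^{-2s}$. Every limit $\Phi$ has the form $\Phi_H$, so Lemma~\ref{lem:diagonal} gives
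\[\|\Phi_A-\Phi\|_\infty\ge t-\Phi_H(t)\gg\frac t{\log(1/t)}\asymp p^{-2s}\asymp E(g).\]
This completes the proof of Theorem~\ref{thm:uniform}.\qed

\end{document}
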